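\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of the stability of eigenvalues\\ in RCD$(1,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Fathi proved that when the spectral gap of an RCD$(1,\infty)$ space is at most $1+\eps$, each of its integer multiples lies within $O(\eps^{1/2-\theta})$ of an eigenvalue. We give a one-page proof, which rests on applying hypercontractivity to the gradient of the first eigenfunction. A few more lines raise the exponent to $1-\theta$, which is optimal up to $\theta$. We also give short semigroup proofs of their theorems on the observable diameter, with better exponents and without assuming a needle decomposition.
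\end{abstract}

\section{Introduction}

When a sharp geometric inequality is attained only by spaces with a special structure, one expects a trace of that structure in the spaces that nearly attain it. The inequality considered here is the bound $\lambda_1\geq 1$ on the spectral gap of an RCD$(1,\infty)$ probability space $(M,d,\mu)$. Gigli, Ketterer, Kuwada and Ohta \cite{GKKO} showed that equality forces $M$ to split off a line carrying the standard Gaussian measure $\gamma$. All positive integers are then eigenvalues of $-\Delta$. Our main purpose is to give a simple proof of the quantitative form of this last fact, due to Bertrand and Fathi \cite[Theorem 1.2]{BF}.

\begin{thm}\label{main}
Let $(M,d,\mu)$ be an RCD$(1,\infty)$ probability space with $\lambda_1\leq 1+\eps$, where $0<\eps\leq\eps_0$. For every integer $n\geq1$ and every $\theta\in(0,1/2)$, the operator $-\Delta$ has an eigenvalue $\Lambda_n$ such that
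$$|\Lambda_n-n\lambda_1|\leq C(n,\theta,\eps_0)\,\eps^{1/2-\theta}.$$
\end{thm}

As in \cite{BF}, we use Hermite polynomials of a first eigenfunction $f$ as approximate eigenfunctions. The difficulty is to show that $|\nabla f|^2$ is nearly constant, in a norm stronger than that of $L^2$. Following Euclidean work of De Philippis and Figalli \cite{DPF}, this is done in \cite{BF} by estimating the derivative of $|\nabla f|^2$. That argument combines a pointwise $\Gamma_2$ inequality, a truncation and regularization of $f$, separate integrability bounds for $f$ and $\nabla f$, an $L^p$ Poincar\'e inequality for $p<2$, and an interpolation. Fathi, Gentil and Serres \cite{FGS} later found a second route, in which one bounds the Laplacian of a regularization of $|\nabla f|^2$ in $L^1$ and then inverts the Laplacian through an $L^1$ functional inequality.

We do not differentiate $|\nabla f|^2$ at all. It is classical that hypercontractivity and the identity $f=e^{\lambda_1t}P_tf$ give $\|f\|_p\leq(p-1)^{\lambda_1/2}\|f\|_2$. The gradient satisfies the inequality $|\nabla f|\leq e^{\eps t}P_t|\nabla f|$, so the same computation gives
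$$\|\nabla f\|_p\leq (p-1)^{\eps/2}\,\|\nabla f\|_2 .$$
The constant is now $1+O(\eps)$, and a nonnegative function that almost saturates Jensen's inequality is almost constant. This observation replaces the whole of either argument above. The complete proof of Theorem \ref{main} occupies Sections \ref{s:lemma} and \ref{s:main}.

The same inequality, used with $p$ of order $1/\eps$, doubles the exponent. To our knowledge the following statement is new.

\begin{thm}\label{sharp}
In Theorem \ref{main}, the bound can be replaced by $C(n,\theta,\eps_0)\,\eps^{1-\theta}$.
\end{thm}

No exponent larger than $1$ is possible when $n\geq2$. Indeed, the $N$-sphere of radius $\sqrt{N-1}$ is an RCD$(1,\infty)$ space with eigenvalues $k+k^2\eps$, $k\geq 0$, where $\eps=1/(N-1)$. For large $N$, the one nearest to $n\lambda_1$ is at distance $n(n-1)\eps$ from it.

We also recover \cite[Theorem 1.3]{BF}, where the constant is $4\cdot2^{\lambda/2}$ instead of $\sqrt8$.

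\begin{thm}\label{gauss}
On an RCD$(1,\infty)$ probability space, let $f$ be an eigenfunction of $-\Delta$ with eigenvalue $\lambda>0$ and $\|f\|_2=1$. Then $W_1(f_\sharp\mu,\gamma)\leq\sqrt{8(\lambda-1)}$.
\end{thm}

The deduction of such a bound from a gradient estimate by Stein's method is due to E.~Meckes \cite{Mec}; see also \cite{CF}. The better rate $\eps\log(1/\eps)$ is obtained in \cite{FGS}, and Fathi and Violo \cite{FV} have recently studied the laws of almost extremal functions by rearrangement. We include Theorem \ref{gauss} because it is used below.

The second half of \cite{BF} relates the spectral gap to Gromov's observable diameter $D_{obs}$, whose definition is recalled in Section \ref{s:obs}. For spaces admitting a needle decomposition, the next two statements are \cite[Theorems 1.5 and 1.6]{BF}, with exponents $1/20-\theta$ and $1/22$ respectively. We prove them for all RCD$(1,\infty)$ probability spaces. In both, $C$ is a universal constant.

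\begin{thm}\label{gap-diam}
If $\lambda_1\leq1+\eps$ with $\eps>0$, and $C\eps^{1/8}<\kappa<1$, then
$$D_{obs}(\gamma;\kappa-C\eps^{1/8})\geq D_{obs}(\mu;\kappa-C\eps^{1/8})\geq D_{obs}(\gamma;\kappa).$$
\end{thm}

\begin{thm}\label{diam-gap}
Let $\kappa\in(0,1)$, and let $\eps>0$ be small enough in terms of $\kappa$. If $D_{obs}(\mu;\kappa)\geq D_{obs}(\gamma;\kappa)-\eps$, then $\lambda_1\leq1+C\eps^{1/4}$.
\end{thm}

In place of localization, we run the heat flow from a function that takes essentially the two values $\pm1$. For Theorem \ref{diam-gap}, this adapts Ledoux's proof of Buser's inequality \cite{Led}, in the sharp form given by De Ponti and Mondino \cite{DM}. The equality case of that inequality is treated in \cite{DMS}.

Section \ref{s:prelim} lists the standard facts we use. Theorems \ref{main}, \ref{sharp} and \ref{gauss} are proved in Section \ref{s:gap}, and Theorems \ref{gap-diam} and \ref{diam-gap} in Section \ref{s:diam}.

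\section{Preliminaries}\label{s:prelim}

\subsection{RCD spaces}

Throughout, $(M,d,\mu)$ is an RCD$(1,\infty)$ space in the sense of \cite{AGS14}, not reduced to a point, and $\mu$ is a probability measure with full support. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $|\nabla h|$ for the minimal weak upper gradient of $h\in W^{1,2}$, and $\|\nabla h\|_p$ for the norm of $|\nabla h|$. The Laplacian $\Delta$ is the self-adjoint operator associated with the Dirichlet form $\int\langle\nabla g,\nabla h\rangle\,d\mu$, and $P_t=e^{t\Delta}$ is the heat semigroup. The spectrum of $-\Delta$ is discrete \cite[Proposition 6.7]{GMS}. Its kernel consists of the constants, and its first positive eigenvalue satisfies $\lambda_1\geq1$.

Curvature enters the proof of Theorem \ref{main} through two classical inequalities. The first is the \emph{gradient estimate} of Bakry, proved in this setting by Savar\'e \cite[Corollary 3.5]{Sav}:
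\begin{equation}\label{grad}
|\nabla P_th|\leq e^{-t}P_t|\nabla h|\quad\text{a.e.},\qquad h\in W^{1,2},\ t\geq0.
\end{equation}
The second is \emph{hypercontractivity}, which follows from the logarithmic Sobolev inequality \cite{LV} by Gross' theorem \cite[Theorem 5.2.3]{BGL}:
\begin{equation}\label{hyper}
\|P_th\|_p\leq\|h\|_q,\qquad 1<q\leq p<\infty,\quad e^{2t}=\frac{p-1}{q-1}.
\end{equation}

We also need the chain rule. If $\psi\in C^2(\R)$ has compact support, $h\in D(\Delta)$ and $|\nabla h|\in L^4$, then $\psi(h)\in D(\Delta)$ and
\begin{equation}\label{chain}
\Delta\psi(h)=\psi'(h)\Delta h+\psi''(h)|\nabla h|^2,
\end{equation}
as one sees by integrating $\Delta h$ against $\psi'(h)\varphi$ for bounded $\varphi\in W^{1,2}$. When $h$, $\Delta h$ and $|\nabla h|$ belong to every $L^p$ with $p<\infty$, this also holds for polynomials $\psi$. Indeed, apply it to $\psi(x)\chi(x/R)$ for a smooth cutoff $\chi$, and let $R\to\infty$, using dominated convergence and the closedness of $\Delta$.

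\subsection{Observable diameter}\label{s:obs}

This subsection is needed only in Section \ref{s:diam}. For $\kappa\in(0,1)$, set
$$D_{obs}(\mu;\kappa)=\sup_{g}\ \inf\{\diam E:\ E\subset\R\text{ Borel},\ \mu(g\in E)\geq1-\kappa\},$$
where $g$ ranges over the $1$-Lipschitz functions on $M$. Let $\Phi$ be the distribution function of $\gamma$, and define $a_\kappa>0$ by $\Phi(-a_\kappa)=\kappa/2$. The Gaussian isoperimetric inequality \cite{BL,AM}, in integrated form, gives for every $1$-Lipschitz $g$, all $b,x\in\R$ and all $s>0$
\begin{equation}\label{iso}
\mu(g\leq b)\geq\Phi(x)\quad\Longrightarrow\quad\mu(g<b+s)\geq\Phi(x+s).
\end{equation}
Applied to $g$ and $-g$, it shows that $g$ is within $a_\kappa$ of its median with probability at least $1-\kappa$. On the other hand, an interval of length less than $2a_\kappa$ has Gaussian measure less than $1-\kappa$. Hence
\begin{equation}\label{compare}
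D_{obs}(\mu;\kappa)\leq2a_\kappa=D_{obs}(\gamma;\kappa).
\end{equation}
Finally, we use the Bakry--Ledoux regularization bound, proved for RCD spaces in \cite[Proposition 3.1]{DM}: if $|h|\leq1$ and $t>0$, then
\begin{equation}\label{lip}
|\nabla P_th|\leq L_t:=\sqrt{2/\pi}\,(e^{2t}-1)^{-1/2}\quad\text{a.e.}
\end{equation}
By \cite[Theorem 6.2]{AGS14}, $P_th$ then has an $L_t$-Lipschitz representative.

\section{Spaces with almost minimal spectral gap}\label{s:gap}

In this section $\Delta f=-\lambda f$, with $\|f\|_2=1$ and $1\leq\lambda\leq1+\eps$. We set
$$u=|\nabla f|^2,\qquad w=u-\lambda,$$
and note that $\int u\,d\mu=\lambda$.

\subsection{Main lemma}\label{s:lemma}

\begin{lem}\label{key}
For every $p\geq2$,
$$\|f\|_p\leq(p-1)^{\lambda/2},\qquad \|u\|_p\leq\lambda(2p-1)^{\eps},\qquad \|w\|_p^p\leq\lambda^p\big((2p-1)^{p\eps}-1\big).$$
\end{lem}

\begin{proof}
We have $f=e^{\lambda t}P_tf$, and hence $|\nabla f|\leq e^{\eps t}P_t|\nabla f|$ by \eqref{grad}. Applying \eqref{hyper} with $q=2$ to these two relations gives
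$$\|f\|_p\leq(p-1)^{\lambda/2},\qquad\|\nabla f\|_p\leq(p-1)^{\eps/2}\sqrt\lambda.$$
The second bound, with $2p$ in place of $p$, is the claimed bound on $u$. Since $p/2\geq1$, we have $|u-\lambda|^{p/2}\leq|u^{p/2}-\lambda^{p/2}|$, and $\int u^{p/2}d\mu\geq\lambda^{p/2}$ by Jensen's inequality. Therefore
\[
\|w\|_p^p\leq\int(u^{p/2}-\lambda^{p/2})^2\,d\mu\leq\|u\|_p^p-\lambda^p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:main}

Take $\lambda=\lambda_1$ and let $\delta=\dist(n\lambda,\spec(-\Delta))$. We must bound $\delta$. Constants depend only on $n,\theta,\eps_0$. Since $0$ is an eigenvalue, $\delta\leq n(1+\eps_0)$, so we may assume that $\eps$ is small.

Let $H_k$ be the monic Hermite polynomial of degree $k$, which satisfies $H_k''-xH_k'=-kH_k$. By Lemma \ref{key}, the chain rule \eqref{chain} applies to $H_k(f)$, and it gives
\begin{equation}\label{hermite}
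(\Delta+k\lambda)H_k(f)=R_k,\qquad R_k:=H_k''(f)\,w.
\end{equation}
Define $p>2$ by $1/p=1/2-\theta$. By H\"older's inequality and Lemma \ref{key},
\begin{equation}\label{rest}
\|R_k\|_2\leq\|H_k''(f)\|_{1/\theta}\,\|w\|_p\leq C\eps^{1/2-\theta},\qquad 1\leq k\leq2n.
\end{equation}

Next we check that $H_n(f)$ is not small. Integrating \eqref{hermite} gives $k\lambda\int H_k(f)\,d\mu=\int R_k\,d\mu$. Since the $H_k$ are orthogonal in $L^2(\gamma)$ and $\int H_n^2\,d\gamma=n!$, we can write $H_n^2=n!+\sum_{k=1}^{2n}c_kH_k$. Thus, for small $\eps$,
\begin{equation}\label{norm}
\|H_n(f)\|_2^2\geq n!-C\eps^{1/2-\theta}\geq1/4.
\end{equation}

Expanding in an orthonormal basis of eigenfunctions shows that
\begin{equation}\label{spectral}
\delta\,\|h\|_2\leq\|(\Delta+n\lambda)h\|_2\qquad\text{for all }h\in D(\Delta).
\end{equation}
With $h=H_n(f)$, we obtain $\delta\leq2\|R_n\|_2\leq C\eps^{1/2-\theta}$. \qed

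\begin{rmq}
The estimate \eqref{grad} comes from the self-improvement of the Bakry--\'Emery condition, but it is only a convenience. One can work with the basic forms of that condition \cite[Corollary 2.3]{AGS15},
$$|\nabla P_th|^2\leq e^{-2t}P_t(|\nabla h|^2),\qquad (e^{2t}-1)|\nabla P_th|^2\leq P_t(h^2).$$
The second shows that $u\in L^2$, because $f\in L^4$. The first gives $u\leq e^{2\eps t}P_tu$, so $\|u\|_p\leq(p-1)^\eps\|u\|_2$ for $p\geq2$. Then $\|u\|_2\leq\|u\|_1^{1/4}\|u\|_3^{3/4}$ yields $\|u\|_2\leq8^\eps\lambda$. Lemma \ref{key} follows, with $8(p-1)$ in place of $2p-1$.
\end{rmq}

\subsection{Proof of Theorem \ref{sharp}}

We keep the notation above, and again assume that $\eps$ is small. We first show that Lemma \ref{key} contains an $L^1$ estimate of the kind introduced in \cite{FGS}. Let $m=1/\eps$ and $K=\lambda(2m)^\eps$, so that $\|u\|_m\leq K$. Bernoulli's inequality gives $(u-K)_+\leq\eps K(u/K)^m$, and hence $\int(u-K)_+\,d\mu\leq\eps K$. Since $w$ has mean zero,
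$$\|w\|_1=2\int(u-\lambda)_+\,d\mu\leq2(K-\lambda+\eps K)\leq C\eps\log(2/\eps).$$
Put $s=\theta/2$. By H\"older's inequality and Lemma \ref{key},
$$\int|R_n|^{1+s}d\mu\leq\|w\|_1^{1-s}\Big(\int|H_n''(f)|^{(1+s)/s}\,w^2\,d\mu\Big)^{s}\leq C\|w\|_1^{1-s}.$$
As $(1-s)/(1+s)>1-\theta$, we get $\|R_n\|_{1+s}\leq C\eps^{1-\theta}$.

Now fix $t$ by $e^{2t}=1/s$, and take $h=P_tH_n(f)$ in \eqref{spectral}. By \eqref{hermite} and \eqref{hyper},
$$\delta\,\|h\|_2\leq\|P_tR_n\|_2\leq\|R_n\|_{1+s}\leq C\eps^{1-\theta}.$$
It remains to bound $\|h\|_2$ from below. From \eqref{hermite} we have
$$h=e^{-n\lambda t}H_n(f)+\int_0^te^{-n\lambda(t-r)}P_rR_n\,dr.$$
By \eqref{rest} and \eqref{norm}, $\|h\|_2\geq\frac12e^{-n\lambda t}-t\|R_n\|_2\geq1/C$ for small $\eps$. \qed

\subsection{Proof of Theorem \ref{gauss}}

Let $\eps=\lambda-1$. If $\eps>1$, the bound $W_1(f_\sharp\mu,\gamma)\leq\|f\|_1+\int|x|\,d\gamma\leq2$ suffices, so assume $\eps\leq1$. Stein's lemma \cite[Theorem 3.1]{Ros} bounds $W_1(f_\sharp\mu,\gamma)$ by the supremum of $|\int(f\psi(f)-\psi'(f))\,d\mu|$ over bounded $\psi\in C^1(\R)$ with $|\psi'|\leq1$. Integration by parts gives $\lambda\int f\psi(f)\,d\mu=\int\psi'(f)u\,d\mu$. Hence, by Lemma \ref{key} with $p=2$,
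$$\Big|\int\big(f\psi(f)-\psi'(f)\big)d\mu\Big|=\frac1\lambda\Big|\int\psi'(f)\,w\,d\mu\Big|\leq\sqrt{9^\eps-1}\leq\sqrt{8\eps},$$
where the last step uses the convexity of $\eps\mapsto9^\eps$ on $[0,1]$. \qed

\section{The observable diameter}\label{s:diam}

In this section, $C$ denotes a universal constant that may change from line to line.

\subsection{Proof of Theorem \ref{gap-diam}}

The first inequality is \eqref{compare}. For the second, we may assume $\eps<1$. Let $f$ be an eigenfunction for $\lambda_1$ with $\|f\|_2=1$. We approximate it by a $1$-Lipschitz function. Choose $t$ with $e^{-2t}=\eps$, and set
$$g=L_t^{-1}P_t(\sign f)-c,$$
with the constant $c$ such that $\int g\,d\mu=0$. By \eqref{lip}, $g$ is $1$-Lipschitz, so $\|g\|_2\leq1$ because $\lambda_1\geq1$. Theorem \ref{gauss} gives $\|f\|_1\geq\sqrt{2/\pi}-\sqrt{8\eps}$. Since $P_t$ is symmetric and $f$ has mean zero,
$$\int fg\,d\mu=L_t^{-1}e^{-\lambda_1t}\|f\|_1\geq\sqrt{1-\eps}\;\eps^{\eps/2}\sqrt{\pi/2}\;\|f\|_1\geq1-C\sqrt\eps.$$
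Thus $\|f-g\|_2^2\leq C\sqrt\eps$, and Theorem \ref{gauss} yields $W_1(g_\sharp\mu,\gamma)\leq C\eps^{1/4}$.

Let $J$ be a closed interval of length less than $2a_\kappa$. Testing both measures against $(1-\dist(\cdot,J)/r)_+$, with $r=\eps^{1/8}$, gives
$$\mu(g\in J)\leq\gamma(J)+r+C\eps^{1/4}/r<1-\kappa+C\eps^{1/8}.$$
Every set of diameter less than $2a_\kappa$ is contained in such an interval. Therefore $D_{obs}(\mu;\kappa-C\eps^{1/8})\geq2a_\kappa$. \qed

\subsection{Proof of Theorem \ref{diam-gap}}

Write $a=a_\kappa$ and $r=\sqrt\eps$, and assume $\eps<1$ and $r+\eps<a$. There is a $1$-Lipschitz function $g$ such that every interval $J$ with $\mu(g\in J)\geq1-\kappa$ has length at least $2a-2\eps$. This applies to $J=[b,c]$, where $b$ is the smallest number with $\mu(g\leq b)\geq\kappa/2$ and $c$ is the largest with $\mu(g\geq c)\geq\kappa/2$. After adding a constant to $g$, we thus have $\mu(\pm g\leq-a+\eps)\geq\Phi(-a)$ for both signs. By \eqref{iso} with $s=a-\eps-r$,
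$$\mu(\pm g<-r)\geq\Phi(-r-\eps)=:\tfrac12-\beta,\qquad\text{where }\ \beta\leq\frac{r(1+r)}{\sqrt{2\pi}}\leq r.$$

Let $h=\max(-1,\min(1,g/r))$. It takes each of the values $\pm1$ with probability at least $\frac12-\beta$, so $\int h^2d\mu\geq1-2\beta$ and $|\int h\,d\mu|\leq2\beta\leq1$. Moreover $|\nabla h|\leq r^{-1}\mathbf 1_{\{|g|\leq r\}}$. Hence
$$\Var_\mu(h)\geq1-4r,\qquad\|\nabla h\|_1\leq2\beta/r\leq\sqrt{2/\pi}\,(1+r).$$
For $t>0$, we have $\int_0^{2t}L_s\,ds=\sqrt{2/\pi}\arccos(e^{-2t})\leq\sqrt{2/\pi}\,(\pi/2-e^{-2t})$. So \eqref{lip} gives
\begin{align*}
\Var_\mu(h)-\Var_\mu(P_th)&=\int h\,(h-P_{2t}h)\,d\mu=\int_0^{2t}\!\!\int\langle\nabla h,\nabla P_sh\rangle\,d\mu\,ds\\
&\leq\|\nabla h\|_1\int_0^{2t}L_s\,ds\leq1+r-\frac2\pi e^{-2t}.
\end{align*}
We now use $P_th$ as a test function for the spectral gap. By \eqref{lip} once more,
$$\lambda_1\Big(\frac2\pi e^{-2t}-5r\Big)\leq\lambda_1\Var_\mu(P_th)\leq\|\nabla P_th\|_2^2\leq\frac2\pi\,\frac{e^{-2t}}{1-e^{-2t}}.$$
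Choosing $e^{-2t}=\sqrt r=\eps^{1/4}$, we obtain for small $\eps$
$$\lambda_1\leq\big(1-\eps^{1/4}\big)^{-1}\big(1-\tfrac{5\pi}2\eps^{1/4}\big)^{-1}\leq1+C\eps^{1/4}.$$
This completes the proof. \qed

\end{document}
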